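\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{exe}[lem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{A characterisation of Busemann-convex cell complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for a piecewise normed cell complex with finitely many shapes to be Busemann-convex. We show that such a complex is strongly bolic, with an optimal estimate, whenever its norms are smooth. This covers $\ell^p$ metrics for all $1<p<\infty$. We make the conditions explicit for $2$-complexes and for $\ell^p$ orthoscheme complexes. In both cases Busemann-convexity forces the existence of an invariant CAT(0) metric.
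\end{abstract}

\maketitle

\section{Introduction}

A geodesic space is \emph{Busemann-convex} if $t\mapsto d(\gamma(t),\gamma'(t))$ is convex for all constant-speed geodesics $\gamma,\gamma'$. For complexes of Euclidean polytopes this is the CAT(0) property, and it is equivalent to uniqueness of geodesics. Other norms behave differently. Burago and Ivanov observed that two normed half-planes can be glued into a uniquely geodesic space that is not Busemann-convex \cite{BI}. See \cite{And,PS} for more on gluing.

Haettel, Hoda, and Petyt found a sufficient condition \cite[Theorems~A and~B]{HHP}. They consider a simply connected, piecewise normed complex with finitely many shapes and a local consistent geodesic bicombing. They prove that it is Busemann-convex provided that
\begin{itemize}
\item[$(*)$] any two intersecting maximal cells have a union that is Busemann-convex in its own length metric.
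\end{itemize}
If moreover the cells have $\ell^p$ norms with $2\le p<\infty$, they deduce that the complex is strongly bolic, which is the geometric input to Lafforgue's work on the Baum--Connes conjecture \cite{Laf}.

Condition $(*)$ is far from necessary: for $p\ne2$ it fails for the standard triangulation of a $3$-cube (Example~\ref{ex:cube}). In this article we replace it by a condition that is necessary, and we remove the restriction $p\geq2$.

\subsection{Cell complexes}

Throughout, a \emph{normed complex} is a connected, piecewise normed cell complex with finitely many shapes. A point $z$ has a tangent cone $T_z$, which contains the vector space $V_z$ of directions in the smallest cell containing $z$. Unit vectors $u,w\in T_z$ are \emph{opposite} if $d(u,w)=2$, that is, if they are the backward and forward directions of a local geodesic through $z$. We call the complex \emph{non-refracting} if, at every point $z$,
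\[
\|u+f\|=\|w-f\|\qquad\text{for all opposite }u,w\in T_z\text{ and all }f\in V_z.
\]
In other words, a geodesic crossing a face sees the same norm on both sides, on the span of that face and its own direction.

\begin{mthm}\label{A}
A normed complex $X$ is Busemann-convex if and only if the following conditions hold.
\begin{enumerate}
\item $X$ is simply connected.
\item Every point has a neighbourhood whose points can be joined by geodesics chosen continuously in their endpoints.
\item The norms are strictly convex and $X$ is non-refracting.
\end{enumerate}
\end{mthm}

The norms need not be smooth, $X$ need not be locally finite, and the geodesics in (2) need not be consistent. Theorem~\ref{A} contains the criterion of \cite{HHP}; see Remark~\ref{rem:contains}.

To quantify bolicity of a metric space $Y$, let $\beta_Y(r,R)$ be the supremum of
\[
d(a,b)+d(a',b')-d(a,b')-d(a',b)
\]
over quadruples with $d(a,b)=R$ and $d(a,a'),d(b,b')\le r$. We write $V_C$ for the normed space of directions of a cell $C$.

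\begin{mthm}\label{B}
Every Busemann-convex normed complex $X$ satisfies $\beta_X\le\max_C\beta_{V_C}$. If the norms are differentiable away from $0$, then $X$ is strongly bolic. In particular this holds when each $V_C$ is a subspace of $\ell^p$, for any $p\in(1,\infty)$, and then
\[
\beta_X(r,R)\le \frac{2^{p+1}}{p}\,\frac{r^p}{R^{p-1}}\quad(p\le2),
\qquad
\beta_X(r,R)\le 4(p-1)\frac{r^2}{R}\quad(p\ge2).
\]
Every CAT(0) cube complex, of any dimension, is strongly bolic in the $\ell^p$ metric for all $p\in(1,\infty)$.
\end{mthm}

The first inequality is optimal, since a normed space can be tiled by congruent parallelepipeds. For the same reason differentiability cannot be dropped \cite{BK}. The last statement was proved in \cite{HHP} for $p\ge2$, and predicted there for $p<2$.

\subsection{Two-complexes and orthoscheme complexes}

For two classes of complexes we can replace (2) and (3) by explicit link conditions.

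Say that a normed $2$-complex \emph{unfolds} if, for any two $2$-cells $A\ne B$ with a common edge $e$, there is a linear isometry $V_A\to V_B$ that is the identity on $V_e$ and sends the side of $A$ to the side opposite $B$. The John ellipses of the $2$-cells then give compatible Euclidean norms. They define a piecewise Euclidean metric $d_E$, in which edges lying in no $2$-cell keep their length.

\begin{mthm}\label{C}
A normed $2$-complex with strictly convex norms is Busemann-convex if and only if it unfolds and $d_E$ is CAT(0). In that case the two metrics have the same unparametrised geodesics.
\end{mthm}

This is a polyhedral counterpart of the rigidity theorem of Ivanov and Lytchak for Finsler manifolds \cite{IL}.

Next, let $L$ be a graded poset with chains of bounded length, in which each element is comparable with only finitely many others. Write $|L|_p$ for its orthoscheme complex \cite{BM} with the $\ell^p$ metric. It is asked in \cite[\S3]{HHP} when $|L|_p$ is Busemann-convex. We answer this for all $p\in(1,\infty)$ other than $2$. A \emph{modular semilattice} is a meet-semilattice whose intervals are modular lattices, and in which any three elements that pairwise have upper bounds have a common upper bound.

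\begin{mthm}\label{D}
Let $p\in(1,\infty)$ with $p\ne2$. The complex $|L|_p$ is Busemann-convex if and only if it is simply connected and, for all $x\in L$, both $L_{\ge x}$ and $(L_{\le x})^{\mathrm{op}}$ are modular semilattices. In that case $|L|_2$ is CAT(0).
\end{mthm}

Sufficiency for $p=2$ is due to Chalopin--Chepoi--Hirai--Osajda for lattices \cite{CCHO} and to Hirai in general \cite{Hir}, and we use their results. Face posets of cube complexes give back the case treated in \cite{HHP}. On the other hand, a bounded poset qualifies only if it is a modular lattice, which excludes the noncrossing partition lattices of rank at least $3$.

\begin{mcor}\label{E}
Suppose that $G$ acts properly and cocompactly by cellular isometries on a Busemann-convex complex that is either a normed $2$-complex or of the form $|L|_p$ with $1<p<\infty$. Then $G$ is a CAT(0) group.
\end{mcor}

A motivating question of \cite{HHP} is whether every hyperbolic group acts geometrically on a Busemann-convex $\ell^p$ complex for some $p$. The recent preprint \cite{OAI} constructs a hyperbolic group that is not CAT(0). Granting that result, Corollary~\ref{E} gives a negative answer within both classes. We do not settle the question for arbitrary $\ell^p$ complexes, nor do we reduce condition (2) to a link condition in general.

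\subsection{Organisation of the article}

Theorems~\ref{A}, \ref{B}, and~\ref{C} are proved in Sections~\ref{s:bus}, \ref{s:bol}, and~\ref{s:two}. Section~\ref{s:orth} proves Theorem~\ref{D} and Corollary~\ref{E}. Section~\ref{s:ex} contains two examples, one of which disproves a conjecture from \cite{HHP} on monotonicity in $p$.

\section{Busemann-convexity of normed complexes}\label{s:bus}

Cells are compact convex polytopes, embedded and meeting along common faces, on which their norms agree. There are finitely many cells up to affine isometry. The length metric is complete, being bi-Lipschitz to a piecewise Euclidean one \cite[Ch.~I.7]{BH}. Geodesics have constant speed.

In a Busemann-convex space, balls are convex and local geodesics are geodesics. By the Cartan--Hadamard theorem, a complete, simply connected length space that is locally Busemann-convex is Busemann-convex \cite[II.4.1]{BH}.

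The \emph{carrier} of $z\in X$ is the smallest cell containing it. The cone $T_z$ is the length space glued from the cones $\R_{\ge0}(C-z)\subset V_C$, for $C\ni z$. We call these its cells. Each contains $V_z$, which we call the \emph{spine}. As in the Euclidean case, $v\mapsto z+v$ is an isometry between small balls about $0$ and $z$.

Dilations of $T_z$ scale distances, and translations by $V_z$ are isometries. Thus $T_z$ is Busemann-convex exactly when small balls about $z$ are. Up to dilation, a point of $T_z\smallsetminus V_z$ has the same neighbourhood as a point of $X$ with a larger carrier. Since $v\mapsto\|v\|$ is $1$-Lipschitz on each cell,
\begin{equation}\label{radial}
d(f,v)=\|v-f\|\qquad(f\in V_z,\ v\in T_z).
\end{equation}

The first lemma uses arguments from \cite{BI}.

\begin{lem}\label{lem:spine}
Suppose that the norms are strictly convex. Then geodesics in $X$ and in $T_z$ are piecewise affine. If a geodesic of $T_z$ from $x$ to $y$ contains $f\in V_z$, then it consists of the segments $[x,f]$ and $[f,y]$, and it is the only geodesic from $x$ to $y$.
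\end{lem}

\begin{proof}
Let $\gamma$ be a geodesic starting at $0$. For $t$ near $t_0$, the points $\gamma(t)$ and $\gamma(t_0)$ lie in a common cell, and $\|\gamma(t)-\gamma(t_0)\|=\big|\|\gamma(t)\|-\|\gamma(t_0)\|\big|$. By strict convexity they lie on one ray. So $\gamma$ is radial. Applying this at each point of an arbitrary geodesic shows that it is piecewise affine.

For uniqueness, we may translate so that $f=0$, and assume $x,y\ne0$. Let $v\ne x$ lie on the first segment of a geodesic $\eta$ from $x$ to $y$. Then
\begin{align*}
\|x\|+\|y\|=d(x,y)&\le\|x-\tfrac v2\|+d(\tfrac v2,\tfrac y2)+\tfrac12\|y\|\\
&\le\tfrac12\big(\|x\|+\|x-v\|+d(v,y)+\|y\|\big)=\|x\|+\|y\|.
\end{align*}
By strict convexity $x-v$ is a positive multiple of $x$. Repeating the argument, $\eta$ runs radially to $0$, and from there radially to $y$.
\end{proof}

The next statement is an instance of the flat strip phenomenon in Busemann-convex spaces.

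\begin{pro}\label{pro:nec}
A Busemann-convex normed complex has strictly convex norms and is non-refracting.
\end{pro}

\begin{proof}
Every $T_z$ is Busemann-convex. Taking $z$ inside a maximal cell shows that the norms are strictly convex.

Let $u,w\in T_z$ be opposite. Put $c(t)=tw$ for $t\ge0$ and $c(t)=|t|u$ for $t\le0$. By dilation, $c$ is a geodesic line, and so is $c+f$ for $f\in V_z$. The function $t\mapsto d(c(t+1),c(t)+f)$ is convex and bounded, hence constant. Rescaling to a neighbourhood of $w$ or of $u$ shows that it equals $\|w-f\|$ for $t\gg0$ and $\|u+f\|$ for $t\ll0$.
\end{proof}

For the converse we follow \cite{HHP} in separating the geodesics that meet the spine from those that do not. The new ingredient is the estimate for the former.

\begin{pro}\label{pro:cone}
Let $T=T_z$ have strictly convex norms and spine $V$. Suppose that:
\begin{itemize}
\item each point of $T\smallsetminus V$ has a Busemann-convex ball about it;
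\item geodesics between points near $0$ can be chosen continuously;
\item $\|u+f\|=\|w-f\|$ for all opposite $u,w\in T$ and all $f\in V$.
\end{itemize}
Then $T$ is Busemann-convex.
\end{pro}

\begin{proof}
By compactness, the first hypothesis has the following consequence.
\begin{itemize}
\item[$(\dagger)$] If a geodesic $\gamma$ avoids $V$, then any two geodesics that are uniformly close enough to $\gamma$ have a convex distance function.
\end{itemize}

\emph{Step 1: uniqueness of geodesics.}
Let $\sigma$ be the continuous choice, and let $x,y\in T$. After a dilation, all geodesics from $x$ to $y$ lie in the domain of $\sigma$. If one of them meets $V$, Lemma~\ref{lem:spine} applies. Otherwise, let $\gamma$ be any of them. The set of $s$ for which $\sigma_{x\gamma(s)}$ is a reparametrisation of $\gamma|_{[0,s]}$ contains $0$ and is closed. It is open by $(\dagger)$. Hence $\gamma=\sigma_{xy}$. So geodesics are unique and vary continuously.

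\emph{Step 2: reduction to geodesics meeting $V$.}
It suffices to prove that the midpoints $m$ of $[x,y]$ and $m'$ of $[x,y']$ satisfy
\begin{equation}\label{mid}
d(m,m')\le\tfrac12d(y,y').
\end{equation}
After subdividing $[y,y']$, we may assume that it is an affine segment $(y_s)$ in a cell $B$. The set $S$ of those $s$ for which $[x,y_s]$ meets $V$ is closed. On any interval disjoint from $S$, inequality \eqref{mid} holds locally by $(\dagger)$, and so it holds between the endpoints of that interval.

It remains to treat the parameters $\min S$ and $\max S$. So assume that $[x,y]$ and $[x,y']$ both meet $V$. If $x\in V$ or $y,y'\in V$, then the three points lie in one cell and \eqref{mid} is clear. We exclude these cases.

\emph{Step 3: unfolding.}
Define a norm on $V\times\R$ by $\Phi(g,t)=\|g-tx\|$. Suppose that $y\notin V$, and let $[x,y]$ meet $V$ at $f_0$. Put
\[
\lambda=\|x-f_0\|,\qquad w=\frac{y-f_0}{\|y-f_0\|},\qquad e=\lambda w-f_0\in B.
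\]
The vectors $(x-f_0)/\lambda$ and $w$ are opposite. The third hypothesis therefore gives
\[
\|g+te\|=\|(g-tf_0)-t(x-f_0)\|=\Phi(g,t)\qquad(g\in V,\ t\in\R).
\]
Define $j(g,t)=g-tx$ for $t\le0$ and $j(g,t)=g+te$ for $t\ge0$. Then $j:(V\times\R,\Phi)\to T$ preserves lengths, so it is $1$-Lipschitz.

We have $y=f+\tau e$, where $\tau=\|y-f_0\|/\lambda$ and $f=(1+\tau)f_0$. The segment from $(0,-1)$ to $(f,\tau)$ passes through $(f_0,0)$, so $j$ maps it onto $[x,y]$. Hence
\[
m=j\big(\tfrac f2,\tfrac{\tau-1}2\big).
\]
Define $e',j',f',\tau'$ from $y'$ in the same way. If one of $y,y'$ lies in $V$, these formulas hold for it with parameter $\tau=0$ and the vector $e$ of the other point.

\emph{Step 4: the estimate.}
Assume $\tau\ge\tau'$, and put $g=f-f'$. Consider the convex function
\[
\psi(r)=\|g+(\tau-r)e-(\tau'-r)e'\|,
\]
computed in the vector space spanned by $B$. By Step 3,
\[
\psi(\tau')=\Phi(g,\tau-\tau')=\psi(\tau).
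\]
If $\tau>\tau'$, it follows that $\psi$ is nonincreasing on $(-\infty,\tau']$. The same holds if $\tau=\tau'$, by replacing $\tau$ with $\tau+\eps$ and letting $\eps\to0$. Note that $\psi(0)=d(y,y')$.

If $\tau'\ge1$, then $m,m'\in B$, and $d(m,m')\le\frac12\psi(1)\le\frac12\psi(0)$. If $\tau'<1$, then $m'=j(\frac{f'}2,\frac{\tau'-1}2)$, because $j$ and $j'$ agree for $t\le0$. In this case
\[
d(m,m')\le\tfrac12\Phi(g,\tau-\tau')=\tfrac12\psi(\tau')\le\tfrac12\psi(0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
In a Busemann-convex space geodesics vary continuously, which gives (1) and (2). Proposition~\ref{pro:nec} gives (3).

Conversely, assume (1)--(3). By Proposition~\ref{pro:cone} and downward induction on the dimension of the carrier of $z$, every $T_z$ is Busemann-convex. The Cartan--Hadamard theorem finishes the proof.
\end{proof}

\begin{rem}\label{rem:contains}
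Condition $(*)$ implies (3). Indeed, opposite vectors at $z$ lie in maximal cells $A,B\ni z$. They remain opposite in $A\cup B$, and Proposition~\ref{pro:nec} applies to that complex. Also, if $X$ is locally finite, then (2) follows from local uniqueness of geodesics \cite[I.3.13]{BH}.
\end{rem}

\section{Comparison triangles and bolicity}\label{s:bol}

Recall that $X$ is \emph{strongly bolic} if it has the following two properties \cite{Laf,HHP}.
\begin{itemize}
\item \emph{Strong B1.} For each $r$, the expression defining $\beta_X$ is at most any prescribed $\delta>0$ once $a,a'$ are far enough from $b,b'$. It suffices that $\beta_X(r,R)\to0$ as $R\to\infty$.
\item \emph{Weak B2.} For each $K>0$ there is $N$ such that $d(x,y),d(x,z)\le N<d(y,z)$ implies $d(x,m)<N-K$, where $m$ is the midpoint of $[y,z]$.
\end{itemize}

Both follow from a comparison lemma. The idea of contracting a triangle towards a point on one side comes from \cite{Oht,HHP}.

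\begin{lem}\label{lem:comp}
Let $X$ be a Busemann-convex normed complex, let $x,y,z\in X$, and let $m$ be the point of $[y,z]$ with parameter $t\in[0,1]$. There are a cell $C$ and $\bar x,\bar y,\bar z\in V_C$ such that $(1-t)\bar y+t\bar z=0$ and
\[
\|\bar y-\bar z\|=d(y,z),\quad\|\bar x\|=d(x,m),\quad
\|\bar x-\bar y\|\le d(x,y),\quad\|\bar x-\bar z\|\le d(x,z).
\]
\end{lem}

\begin{proof}
For all but finitely many $t$, the point $m$ is interior to an affine piece of $[y,z]$. Let $\bar x,\bar y,\bar z\in T_m$ be the initial velocities of the geodesics from $m$ to $x,y,z$, parametrised by $[0,1]$. Then $\bar y,\bar z\in V_m$, so all three vectors lie in one cell of $T_m$. The equalities are clear. For small $\alpha>0$, equation \eqref{radial} and Busemann-convexity give
\[
\alpha\|\bar x-\bar y\|=d(m+\alpha\bar x,\,m+\alpha\bar y)\le\alpha\,d(x,y),
\]
and likewise for $z$. The remaining values of $t$ follow by passing to a limit, as there are finitely many shapes.
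\end{proof}

Thus $X$ inherits from the spaces $V_C$, with unchanged constants, every upper bound on $d(x,m)$ in terms of the side lengths that is nondecreasing in $d(x,y)$ and $d(x,z)$.

\begin{proof}[Proof of Theorem~\ref{B}]
The norms are strictly convex and finite in number, so their moduli of convexity at $1$ have a lower bound $\delta>0$. In the situation of weak B2, Lemma~\ref{lem:comp} gives $d(x,m)\le(1-\delta)N$. So weak B2 holds.

Let $\omega$ be the supremum of $\|v+h\|+\|v\|-\|2v+h\|$ over all cells $C$ and all $v,h\in V_C$ with $\|v\|=R/2$ and $\|h\|\le r$. The quadruples $(a,b,a',b')=(v,-v,v+h,-v-h)$ show that $2\omega\le\max_C\beta_{V_C}(r,R)$.

Now take $a,b,a',b'\in X$ as in the definition of $\beta_X(r,R)$, and let $m$ be the midpoint of $[a,b]$. Apply Lemma~\ref{lem:comp} to $(a',a,b)$, and write the resulting vectors as $(v+h,v,-v)$. Then $d(a',m)=\|v+h\|$ and $d(a',b)\ge\|2v+h\|$, so
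\[
d(a',m)\le d(a',b)-\tfrac R2+\omega.
\]
Similarly $d(b',m)\le d(b',a)-\frac R2+\omega$. Adding these gives $\beta_X(r,R)\le2\omega$, which proves the first assertion.

Let $\varrho$ be the maximum of the moduli of smoothness of the $V_C$. Since $\|2v+h\|+\|v-h\|\ge3\|v\|$, we have
\[
\|v+h\|+\|v\|-\|2v+h\|\le\|v+h\|+\|v-h\|-2\|v\|\le R\,\varrho(2r/R).
\]
Hence $\beta_X(r,R)\le2R\,\varrho(2r/R)$. For differentiable norms in finite dimension, $\varrho(s)=o(s)$, so strong B1 holds. For subspaces of $\ell^p$, one has $\varrho(s)\le s^p/p$ if $p\le2$ and $\varrho(s)\le(p-1)s^2/2$ if $p\ge2$ (see \cite{BCL}). This gives the stated estimates.

Finally, an $\ell^p$ CAT(0) cube complex is Busemann-convex, and each finite subset lies in a finite convex subcomplex \cite[\S5]{HHP}. The bounds on $\delta$ and $\varrho$ depend only on $p$, so they pass to the whole complex.
\end{proof}

\section{Complexes of dimension two}\label{s:two}

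\begin{proof}[Proof of Theorem~\ref{C}]
At an interior point of an edge, the tangent cone consists of half-planes glued along the spine. By \eqref{radial}, the union of any two of them is isometrically embedded. If $X$ is Busemann-convex, a geodesic between their interiors provides opposite vectors $u,w$ outside the spine. By Proposition~\ref{pro:nec}, the map $f-tu\mapsto f+tw$ is an isometry. So $X$ unfolds.

Assume from now on that $X$ unfolds. The union of two such half-planes is a normed plane, whose lines are geodesics for both $d$ and $d_E$. Opposite vectors are negatives of each other in that plane, so there is no refraction along edges. At the other points there is nothing to check.

Let $v$ be a vertex, and let $\Lambda$ be its link, metrised by $d_E$-angles. The cone over a reduced path in $\Lambda$ develops into a normed plane, preserving both the norms and their John ellipses. If the path has length less than $\pi$, then straight segments across this sector are local geodesics for both metrics. A cycle of length less than $2\pi$ would therefore give two local geodesics with the same endpoints. So if $X$ is Busemann-convex, then $d_E$ satisfies the link condition and is CAT(0) \cite[II.5.4, II.5.6]{BH}.

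Conversely, suppose that $d_E$ is CAT(0). Let $\eta$ be a polygonal path from $x$ to $y$ in $T_v\smallsetminus\{0\}$. Replacing excursions that return to the same ray by radial segments does not increase its length. So we may assume that $\eta$ projects to a reduced path in $\Lambda$, of length $\theta$, say.

If $\theta\ge\pi$, the development of $\eta$ meets the ray opposite $x$, so $\eta$ has length at least $\|x\|+\|y\|$. If $\theta<\pi$, the reduced path is the only one of length less than $\pi$ with its endpoints. Then $\eta$ is at least as long as the straight segment across that sector, whose length is less than $\|x\|+\|y\|$. Hence the $d_E$-geodesics of $T_v$ are $d$-geodesics up to parametrisation. They vary continuously, so Theorem~\ref{A} applies. The two metrics have the same local geodesics, and hence the same geodesics.
\end{proof}

\section{$\ell^p$ metrics on orthoscheme complexes}\label{s:orth}

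In $|L|_p$, a saturated chain of length $n$ spans the simplex $\{1\ge t_1\ge\dots\ge t_n\ge0\}$ in $(\R^n,\ell^p)$. Its $i^{\mathrm{th}}$ vertex is $e_1+\dots+e_i$. Throughout, $1<p<\infty$.

For a finite graded poset $P$ with minimum $0$, let $C(P)$ be the tangent cone of $|P|_p$ at $0$. For a bounded graded poset $I$ of length $n$, let $D(I)$ be the tangent cone at the midpoint of the edge joining its minimum to its maximum. The maximal cells of $D(I)$ are copies of $\{t_1\ge\dots\ge t_n\}$, and its spine is $\R\one$, where $\one=(1,\dots,1)$.

Grouping the coordinates into blocks shows that the tangent cone at a point with carrier $x_0<\dots<x_k$ is the $\ell^p$ product
\begin{equation}\label{prod}
C\big((L_{\le x_0})^{\mathrm{op}}\big)\times D([x_0,x_1])\times\dots\times D([x_{k-1},x_k])\times C(L_{\ge x_k}).
\end{equation}
A path in an $\ell^p$ product is a geodesic exactly when its projections are \cite[\S5.1]{HHP}. So the product is Busemann-convex exactly when its factors are.

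The \emph{top} of a point of $C(P)$ is the largest element of its carrier. Write $C_a=C([0,a])$ for the set of points with top at most $a$. At a point $z$ with top $q>0$, we have
\begin{equation}\label{split}
T_zC(P)=T_zC_q\times C(P_{\ge q}).
\end{equation}

\subsection{Modular lattices}

Let $I$ be a finite modular lattice. Any two maximal chains generate a distributive sublattice $\Sigma$ \cite{Bir}, which we call an \emph{apartment}. Let $J$ be the poset of join-irreducibles of $\Sigma$. Identifying $\Sigma$ with the order ideals of $J$ identifies $|\Sigma|$ with the convex polytope
\[
\{t\in[0,1]^J:t_i\ge t_{i'}\text{ whenever }i<i'\}.
\]

Let $K$ be a maximal chain of $\Sigma$. Label each step $c<c'$ of $K$ by the unique element of $J$ that is below $c'$ and not below $c$. For $u\in I$, let $\rho_K(u)\subset J$ be the set of labels of the steps with $u\wedge c'\not\le c$. The map $\rho_K$ preserves order, and by modularity it preserves rank. It therefore induces a map $|I|_p\to[0,1]^J$ that is isometric on simplices. This map is the identity on $|\Sigma|$. It follows that $|\Sigma|$ is isometrically embedded for every $p$. These facts, which are standard for $p=2$ \cite[Ch.~7]{CCHO}, pass to $C(I)$ and $D(I)$.

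\begin{lem}\label{lem:lattice}
If $I$ is a modular lattice, then $|I|_p$, $C(I)$, and $D(I)$ are Busemann-convex. Their geodesics are the straight segments in apartments.
\end{lem}

\begin{proof}
Any two simplices lie in an apartment. The complex $|I|_2$ is CAT(0) \cite{CCHO}, so the straight segments in apartments, which are its geodesics, vary continuously. They are geodesics for every $p$. Two opposite vectors lie in a common apartment, where they are negatives of each other, so there is no refraction. Apply Theorem~\ref{A}.
\end{proof}

\begin{lem}\label{lem:modular}
Let $p\ne2$, and let $I$ be a bounded graded poset. If $D(I')$ is Busemann-convex for every interval $I'\subseteq I$, then $I$ is a modular lattice.
\end{lem}

\begin{proof}
We use induction on the length $n$. The case $n\le2$ is trivial, so assume that $n\ge3$ and that all proper intervals are modular lattices. Let $\theta:D(I)\to\R^n$ be the coordinate map. Let $c\ne c'$ be atoms, let $x,y$ be the points with coordinates $e_1$ in the directions of $c,c'$, and let $\gamma$ be the geodesic between them.

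Suppose that $\gamma$ meets the spine at $\zeta\one$, and put $a=e_1-\zeta\one$. Absence of refraction gives
\[
\sum_i|t+a_i|^p=\sum_i|t-a_i|^p\qquad\text{for all }t.
\]
Expand both sides as $t\to\infty$. Since $\binom p1$ and $\binom p3$ are nonzero, we get $\sum a_i=\sum a_i^3=0$. The first equation gives $\zeta=1/n$. But then $\sum a_i^3=(n-1)(n-2)/n^2\ne0$. So $\gamma$ avoids the spine.

Along $\gamma$, the tangent cones are thus products of cones $D(I')$ with $I'$ modular. By Lemma~\ref{lem:lattice}, $\theta\gamma$ is locally the decreasing rearrangement of an affine path. Hence $\prod_i(\lambda-\theta_i\gamma(s))$ is locally, and so globally, a polynomial in $(\lambda,s)$ with linear factors. So $\theta\gamma$ is the rearrangement of a single affine path. As $\gamma$ is not constant, we may take this path to be $(1-s)e_1+se_2$.

The midpoint of $\gamma$ therefore lies in the direction of an element $g$ of rank $2$ with $c,c'<g$. Any element of rank $2$ above $c$ and $c'$ gives a path of the same length, so $g$ is unique.

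Thus, in every interval of $I$, two distinct atoms lie below exactly one element of rank $2$. Suppose that $c\neq c'$ cover $z$, and that $h\ge c,c'$. Applying the last statement to $[z,h]$ and to $I_{\ge z}$ shows that $c\vee c'$ exists and covers $c$ and $c'$. A finite bounded poset in which any two elements covering a common element have a join is a lattice \cite[Lemma~2.1]{BEZ}. So $I$ is an upper semimodular lattice. By duality it is also lower semimodular, and hence modular \cite{Bir}.
\end{proof}

\subsection{Necessity}

\begin{lem}\label{lem:convex}
Suppose that the intervals of $P$ are modular lattices, and that $C(P_{\ge q})$ is Busemann-convex for all $q>0$. Then every geodesic of $C_a$ is a local geodesic of $C(P)$.
\end{lem}

\begin{proof}
Such a geodesic is a segment in an orthant, so it is radial or it avoids $0$. At a point with top $q>0$, use \eqref{split}. The first factor is the same for $C_a$ as for $C(P)$. By induction on the length of $P$, geodesics of $C([q,a])$ are geodesics of $C(P_{\ge q})$.
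\end{proof}

\begin{pro}\label{pro:semi}
Suppose that the intervals of $P$ are modular lattices, and that $C(P_{\ge q})$ is Busemann-convex for all $q\in P$. Then $P$ is a modular semilattice.
\end{pro}

\begin{proof}
We regard elements of $P$ as points of $C(P)$. If $c,c'\le a$, then by Lemmas~\ref{lem:lattice} and~\ref{lem:convex}, the top of the midpoint of $c$ and $c'$ is their join in $[0,a]$. This join is thus independent of $a$. So every pair with an upper bound has a join, and $P$ is a meet-semilattice.

Next, atoms $e,e'$ with no upper bound are opposite. Indeed, consider the function equal to $1$ on $P_{\ge e}$, to $-1$ on $P_{\ge e'}$, and to $0$ elsewhere. On each cell its linear extension is $0$ or $\pm t_j$, so it is $1$-Lipschitz. The same applies in each $P_{\ge q}$.

Suppose that three atoms $c_1,c_2,c_3$ have pairwise joins $g_{ij}$ but no common upper bound. The quadrants spanned by $c_1,c_2$ and by $c_2,c_3$ form a half-plane, with
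\[
c_1=(1,0),\qquad c_2=(0,1),\qquad g_{23}=(-1,1).
\]
The segment from $c_1$ to $g_{23}$ is a local geodesic. Away from the ray of $c_2$ this is Lemma~\ref{lem:convex}. On that ray it follows from \eqref{split}, because $g_{12}$ and $g_{23}$ are opposite in $C(P_{\ge c_2})$. Exchanging $c_2$ and $c_3$ gives a second geodesic from $c_1$ to $g_{23}$, which is impossible. So the condition on triples holds for the atoms of every $P_{\ge q}$.

Finally, let $a,b,c\ge q$ pairwise have upper bounds. We use induction on the sum of their ranks over $q$, for all $q$ at once. If none has rank greater than $1$, we are done. Otherwise, say $q<a'<a$. By induction $a',b,c$ have an upper bound. So $a$, $a'\vee b$, and $a'\vee c$ pairwise have upper bounds. By modularity their ranks over $a'$ have a smaller sum, so they have a common upper bound.
\end{proof}

\subsection{Sufficiency}

\begin{pro}\label{pro:suff}
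If $P$ is a finite modular semilattice, then $C(P)$ is Busemann-convex for every $p\in(1,\infty)$.
\end{pro}

For $p=2$ this is Hirai's theorem that $|P|_2$ is CAT(0) \cite[Theorem~1.2]{Hir}. We transfer uniqueness of geodesics from that case. Given exponents $p,p'$, let $M:C(P)\to C(P)$ raise all coordinates to the power $p/p'$. This change of variables is used for cube complexes in \cite{HHP}. Formula \eqref{formula} below has the form found by Owen and Hirai for $p=2$; see \cite{Hir}.

\begin{proof}
We prove two statements together, by induction on the length of $P$:
\begin{itemize}
\item $C(P)$ is Busemann-convex for all $p$;
\item $M$ sends rays that are opposite for $p$ to rays that are opposite for $p'$.
\end{itemize}
By Lemma~\ref{lem:lattice}, \eqref{split}, and induction, $C(P)\smallsetminus\{0\}$ is locally Busemann-convex.

Let $\gamma:[0,1]\to C(P)\smallsetminus\{0\}$ be a nonconstant local $\ell^p$-geodesic from $x$ to $y$. There are times $0=s_0<\dots<s_{k+1}=1$ such that $\gamma$ has constant top $\tau_j$ on $(s_j,s_{j+1})$, and top $q_j<\tau_{j-1},\tau_j$ at $s_j$ for $1\le j\le k$. Both inequalities are strict because the projection to the second factor of \eqref{split} has constant speed. Call $(\tau_0,q_1,\tau_1,\dots,\tau_k)$ the \emph{itinerary} of $\gamma$.

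\emph{Step 1: the endpoints and itinerary determine $\gamma$.}
For $z=(z_1,\dots,z_k)\in\prod C_{q_j}$, set $z_0=x$, $z_{k+1}=y$, and
\[
F(z)=\sum_{j=0}^k d_{C_{\tau_j}}(z_j,z_{j+1}).
\]
The function $F$ is convex, by Lemma~\ref{lem:lattice}. In a locally finite complex with smooth, strictly convex norms, a local geodesic is strictly shorter than every other nearby path with the same endpoints, up to reparametrisation \cite[\S2]{BI}. So $(\gamma(s_j))_j$ is a strict local minimum of $F$, and hence its unique minimum. This determines $\gamma$.

\emph{Step 2: coordinates along $\gamma$.}
Choose maximal chains $K_j$ and $K'_j$ of $[0,\tau_j]$ as follows. The chain $K_0$ contains the carrier of $x$, and $K_j$ extends the maximal chain $K_{j-1}\wedge q_j$ of $[0,q_j]$. In the other direction, $K'_k$ contains the carrier of $y$, and $K'_{j-1}$ extends $K'_j\wedge q_j$.

Let $\Sigma_j$ be the apartment generated by $K_j$ and $K'_j$, and let $J_j$ be its poset of join-irreducibles. Both $\Sigma_{j-1}$ and $\Sigma_j$ contain $q_j$. Both meet $[0,q_j]$ in the sublattice generated by $K_{j-1}\wedge q_j$ and $K'_j\wedge q_j$. Its join-irreducibles form an ideal $H_j$ of both $J_{j-1}$ and $J_j$. Let $J$ be obtained by gluing consecutive $J_j$ along the $H_j$. The maps $\rho_{K_j}:C_{\tau_j}\to\R_{\ge0}^{J_j}\subset\R^J$ are $1$-Lipschitz, and consecutive ones agree on $C_{q_j}$.

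Consider the function $\bar F(z)=\sum_j\|z_j-z_{j+1}\|$ on $\prod\R_{\ge0}^{H_j}$, with the same $z_0$ and $z_{k+1}$. We have $F\ge\bar F\circ\rho$, with equality on tuples lying in the apartments.

For $i<i'$ in some $J_l$, replace the coordinates $(t_i,t_{i'})$ of every $z_j$ by their maximum and minimum, in that order. This operation is $1$-Lipschitz, fixes $x$ and $y$, and preserves each $\R_{\ge0}^{H_j}$. So it does not increase $\bar F$. Finitely many such sortings move a minimum of $\bar F$ into the apartments, where it is also a minimum of $F$. By Step~1, $\gamma$ therefore runs in the apartments $\Sigma_j$, and $(\gamma(s_j))_j$ minimises $\bar F$.

The support of $\gamma(s_j)$ is all of $H_j$. Differentiating $\bar F$ shows that the coordinates in $H_j$ keep their velocity at time $s_j$. So each coordinate is affine while it is positive. In particular, a coordinate that becomes positive at some $s_j$ stays positive, and one that reaches zero at some $s_j$ was positive from the start. With $A_j=J_{j-1}\smallsetminus H_j$ and $B_j=J_j\smallsetminus H_j$, we obtain
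\begin{equation}\label{formula}
\gamma_i(s)=
\begin{cases}
x_i\,(1-s/s_j)_+ & i\in A_j,\\[2pt]
y_i\,\big((s-s_j)/(1-s_j)\big)_+ & i\in B_j,\\[2pt]
(1-s)x_i+sy_i & \text{otherwise}.
\end{cases}
\end{equation}
Since the speed is constant, $s_j/(1-s_j)=\|x_{A_j}\|_p/\|y_{B_j}\|_p$. By \eqref{split}, the vectors $x_{A_j}$ and $y_{B_j}$ span opposite rays in $C(P_{\ge q_j})$.

\emph{Step 3: changing the exponent.}
Define $\gamma'$ by \eqref{formula}, using the endpoints $Mx,My$ and the times $s'_j$ given by
\[
\frac{s'_j}{1-s'_j}=\Big(\frac{s_j}{1-s_j}\Big)^{p/p'}=\frac{\|(Mx)_{A_j}\|_{p'}}{\|(My)_{B_j}\|_{p'}}.
\]
These times are increasing. If $i<i'$, then $x_i\ge x_{i'}$ and $y_i\ge y_{i'}$, and every $J_l$ containing $i'$ contains $i$. So \eqref{formula} gives $\gamma'_i\ge\gamma'_{i'}$. Thus $\gamma'$ runs in the same apartments as $\gamma$, and has the same itinerary.

Between the times $s'_j$, the path $\gamma'$ is a local $\ell^{p'}$-geodesic by Lemma~\ref{lem:convex}. At time $s'_j$, consider its projections to the two factors of \eqref{split}. The first is straight in an apartment. The second has constant speed, and follows the images under $M$ of two opposite rays. These are opposite by induction. So $\gamma'$ is a local $\ell^{p'}$-geodesic from $Mx$ to $My$ that avoids $0$.

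\emph{Step 4: conclusion.}
Take $p'=2$. By Hirai's theorem and Step~3, all local $\ell^p$-geodesics from $x$ to $y$ that avoid $0$ have the same itinerary. By Step~1 they coincide. Together with Lemma~\ref{lem:spine}, this shows that the proper space $C(P)$ is uniquely geodesic, so its geodesics vary continuously. Its spine is $\{0\}$, so Proposition~\ref{pro:cone} shows that it is Busemann-convex.

It follows that nonzero points lie on opposite rays exactly when no local geodesic avoiding $0$ joins them. Step~3, applied from $p'$ to $p$, now gives the second inductive statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
If $|L|_p$ is Busemann-convex, then it is contractible, and all the factors in \eqref{prod} are Busemann-convex. By Lemma~\ref{lem:modular}, the intervals of $L$ are modular lattices. Proposition~\ref{pro:semi} then applies to each $L_{\ge x}$ and $(L_{\le x})^{\mathrm{op}}$.

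Conversely, under the stated conditions, Lemma~\ref{lem:lattice} and Proposition~\ref{pro:suff} show that all the factors in \eqref{prod} are Busemann-convex for every $p$. For $p=2$ they are CAT(0). Conclude by the Cartan--Hadamard theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{E}]
The action forces the complex to be locally finite. Cellular isometries preserve John ellipses, so they preserve $d_E$. In $|L|_p$, the $p^{\mathrm{th}}$ power of the length of an edge is the length of the corresponding interval. So cellular isometries of $|L|_p$ are also isometries of $|L|_2$. Apply Theorems~\ref{C} and~\ref{D}.
\end{proof}

\section{Examples}\label{s:ex}

\begin{exe}\label{ex:cube}
The orthoscheme complex of the Boolean lattice of rank $3$ is the cube $[0,1]^3$, which is Busemann-convex. Two opposite simplices meet only along the diagonal. Their union is $|L|_p$, where the lattice $L$ consists of two chains of length $3$ sharing only their endpoints. As $L$ is not modular, Theorem~\ref{D} shows that $(*)$ fails for $p\ne2$.

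Geodesics in this union are unique, by strict convexity, so it has no convex geodesic bicombing. Consequently, for $2<p<\infty$, the proposition on lattices of rank $3$ in \cite[\S3]{HHP} cannot give convexity. The argument there addresses only uniqueness of geodesics.
\end{exe}

\begin{exe}
It is conjectured in \cite[\S3]{HHP} that unique geodesicity of an orthoscheme complex persists as $p\ge2$ increases. This fails for the following graded poset $L$. Take a minimum $0$, atoms $a_1,a_2,a_3$, and maximal elements $b_1,b_2,b_3$. For $i\ne j$, join $a_i$ to $b_j$ by a chain of length $3$, these chains having disjoint interiors.

In $|L|_2$, the link of $0$ is a necklace of six spherical simplices. Each is attached at two vertices at distance $\pi/3$, so this link is CAT(1). Every other vertex link is a simplex or a wedge of two simplices. Hence $|L|_2$ is CAT(0). In particular, Theorem~\ref{D} does not extend to $p=2$.

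Let $2<p<\infty$. A unique geodesic from $a_1$ to $b_1$ would be fixed pointwise by the involution exchanging the indices $2$ and $3$. It would therefore be the edge path through $0$, which has length $1+4^{1/p}$. However, the polygonal path through $a_1$, $\eps b_3$, $2\eps a_2$, $b_1$ has length
\[
1+4^{1/p}+\eps\big(\tfrac12\,4^{1/p}-1\big)+o(\eps),
\]
which is smaller for small $\eps>0$. So $|L|_p$ is not uniquely geodesic for any finite $p>2$.
\end{exe}

\begin{thebibliography}{CCHO20}

\bibitem[And09]{And} P.~D. Andreev. Geometric constructions in the class of Busemann nonpositively curved spaces. \emph{Zh. Mat. Fiz. Anal. Geom.} 5(1):25--37, 2009.

\bibitem[BCL94]{BCL} K.~Ball, E.~A. Carlen, and E.~H. Lieb. Sharp uniform convexity and smoothness inequalities for trace norms. \emph{Invent. Math.} 115:463--482, 1994.

\bibitem[BEZ90]{BEZ} A.~Bj\"orner, P.~H. Edelman, and G.~M. Ziegler. Hyperplane arrangements with a lattice of regions. \emph{Discrete Comput. Geom.} 5:263--288, 1990.

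\bibitem[BH99]{BH} M.~R. Bridson and A.~Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem[BI13]{BI} D.~Burago and S.~Ivanov. Polyhedral Finsler spaces with locally unique geodesics. \emph{Adv. Math.} 247:343--355, 2013.

\bibitem[Bir67]{Bir} G.~Birkhoff. \emph{Lattice theory}. Third edition, Amer. Math. Soc., 1967.

\bibitem[BK02]{BK} M.~Bucher and A.~Karlsson. On the definition of bolic spaces. \emph{Expo. Math.} 20:269--277, 2002.

\bibitem[BM10]{BM} T.~Brady and J.~McCammond. Braids, posets and orthoschemes. \emph{Algebr. Geom. Topol.} 10:2277--2314, 2010.

\bibitem[CCHO20]{CCHO} J.~Chalopin, V.~Chepoi, H.~Hirai, and D.~Osajda. Weakly modular graphs and nonpositive curvature. \emph{Mem. Amer. Math. Soc.} 268(1309), 2020.

\bibitem[HHP23]{HHP} T.~Haettel, N.~Hoda, and H.~Petyt. $\ell^p$ metrics on cell complexes. arXiv:2302.03801, 2023.

\bibitem[Hir21]{Hir} H.~Hirai. A nonpositive curvature property of modular semilattices. \emph{Geom. Dedicata} 214:427--463, 2021.

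\bibitem[IL19]{IL} S.~Ivanov and A.~Lytchak. Rigidity of Busemann convex Finsler metrics. \emph{Comment. Math. Helv.} 94:855--868, 2019.

\bibitem[Laf02]{Laf} V.~Lafforgue. $K$-th\'eorie bivariante pour les alg\`ebres de Banach et conjecture de Baum--Connes. \emph{Invent. Math.} 149:1--95, 2002.

\bibitem[Oht09]{Oht} S.~Ohta. Uniform convexity and smoothness, and their applications in Finsler geometry. \emph{Math. Ann.} 343:669--699, 2009.

\bibitem[Ope26]{OAI} OpenAI. A hyperbolic group with no geometric CAT(0) action. Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[PS17]{PS} B.~Pi\c{a}tek and A.~Samulewicz. Gluing Busemann spaces. In \emph{Selected problems on experimental mathematics}, 129--148. Wydaw. Politech. \'Sl., Gliwice, 2017.

\end{thebibliography}

\end{document}
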